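# A Harnack inequality for a Laplacian with drift on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Gordina showed that the Harnack inequality fails for infinite-dimensional Brownian motion and for a class of Ornstein–Uhlenbeck processes. They asked whether it holds for any infinite-dimensional process of the form Laplacian plus drift. We construct an explicit, well-posed example on $\ell^2$ for which it holds for every pair of concentric Hilbert balls. We show that no diffusion leaving balls in finite time has Harnack constants independent of the centre. We also strengthen their negative result for Ornstein–Uhlenbeck processes.

## 1. Results

Let $H=\ell^2$, with norm $|\cdot|$, standard basis $(e_k)$ and open balls $B(z,r)$. Let $\Pi_n$ be the projection onto the first $n$ coordinates, whose range we identify with $\mathbb R^n$.

For a continuous strong Markov process $X$ in $H$, put $\tau_A=\inf\{t\ge0:X(t)\notin A\}$. A Borel function $h\ge0$ on an open set $D$ is *harmonic* if it is bounded on compact subsets of $D$ and
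$$h(x)=\mathbb E^xh(X(t\wedge\tau_K))\qquad(K\subset D\text{ compact},\ x\in K,\ t\ge0).\tag{1}$$
This includes every locally bounded $h\geq 0$ for which $h(X(t))$, $t<\tau_D$, is a local martingale. We do not assume that $h$ is bounded on balls.

### Previous results

Bass and Gordina [BG] disproved the Harnack inequality for Brownian motion on an abstract Wiener space and for a class of Ornstein–Uhlenbeck processes. Their positive result concerns sums of squares of finitely many vector fields, with a distance adapted to those fields. They posed three problems:

1. Can one allow infinitely many vector fields?
2. Is there an infinite-dimensional process of the form Laplacian plus drift for which a Harnack inequality holds?
3. Does a Harnack inequality hold for the Ornstein–Uhlenbeck process with some other distance?

Berg, Bendikov and Saloff-Coste [Be, Ben, BS] developed potential theory and Harnack inequalities on the infinite torus and related spaces. Those spaces are locally compact, and a basic open subset of the torus restricts only finitely many coordinates. Wang's dimension-free inequality [W] has Hilbert space versions [DRW, BGHKM], but it compares $(P_tf)^p$ with $P_t(f^p)$, and does not compare values of a function harmonic in a ball. For symmetric diffusions on complete, locally compact length spaces, the scale-invariant Harnack inequality forces metric doubling [BM, BCM]. I know of no earlier solution to Problem 2.

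### New results

**Theorem A.** There are explicit smooth functions $b_k(x)=b_k(x_{k-1},x_k,x_{k+1})$, each bounded and with bounded derivatives, with the following properties.

1. For every $x\in H$, the system
$$dX_k=dW_k+b_k(X)\,dt,\qquad X_k(0)=x_k,\qquad k\ge1,\tag{2}$$
driven by independent standard Brownian motions, has a pathwise unique strong solution. The solution is a strong Markov process with continuous paths in $H$.
2. For all $z\in H$ and $0<r<R$ there is $C(z,r,R)<\infty$ such that every nonnegative harmonic function on $B(z,R)$ satisfies
$$\sup_{B(z,r)}h\le C(z,r,R)\inf_{B(z,r)}h.\tag{3}$$

This solves Problem 2. On smooth functions of finitely many coordinates, the generator is $L=\frac12\sum\partial_k^2+\sum b_k\partial_k$. As for the Ornstein–Uhlenbeck process in [BG], the noise is cylindrical and the drift is defined coordinate by coordinate; it is not an $H$-valued map.

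The same operator gives an example for Problem 1.

**Corollary B.** $L=\sum_{j=1}^\infty V_j^2$ for smooth bounded vector fields $V_j$ whose intrinsic distance is $\sqrt2\,|x-y|$.

The dependence on $z$ in (3) cannot be removed.

**Theorem C.** Let $X$ be any continuous strong Markov process in $H$ that leaves every ball almost surely. Let $C(z,r,R)\le\infty$ be the best constant in (3). Then $\sup_{|z-z_0|\le5R}C(z,r,R)=\infty$ for all $z_0\in H$ and $0<r<R$.

Finally, let $dY_k=dW_k-\lambda_kY_k\,dt$, where $\lambda_k>0$ and $\sum1/\lambda_k<\infty$. This process is continuous in $H$ [IMMTZ]. Let $\mu$ be its invariant Gaussian measure.

**Theorem D.**

1. Let $B_1\subset H$ be bounded and let $x\ne y$ be any two points of $B_1$. Then $h(x)/h(y)$ is unbounded over positive smooth functions $h$ of finitely many coordinates that are $Y$-harmonic on a ball containing $B_1$.
2. Let $B_2\subset B_1$ be Borel sets with $\mu(B_1)<1$. Suppose that $\mathbb P^x(\tau_{B_2}>0)>0$ for some $x$. Then no constant $C$ gives $\sup_{B_2}h\le C\inf_{B_2}h$ for all $h\ge0$ such that $h(Y(t\wedge\tau_{B_1}))$ is a martingale from every starting point.

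The counterexample in [BG] uses Hilbert balls and a varying sequence of points. Theorem D answers Problem 3 negatively whenever the outer set is bounded. It also does so whenever the outer set has measure less than one and the process does not leave the inner set instantly. I make no claim about the remaining cases.

### Idea of the proof of Theorem A

The drift confines coordinate $k$ to a tiny interval within time about $1/a_k$. It also contains a *pump*, inactive on that interval, which transfers mass from coordinate $k-1$ to coordinate $k$. Through the pump, coordinate $k$ reaches a prescribed value with probability at least $\exp(-a_k^{1/3+o(1)})$. Since $1/3<1/2$, at each spatial scale $\delta$ every coordinate either relaxes in time $o(\delta^2)$ or can be steered with probability $\exp(-o(1/\delta))$.

We combine these facts in an iteration of Krylov–Safonov type [KS]. Deriving a Harnack inequality from coupling and hitting estimates follows [BB]. The use of subexponential bounds parallels [BS].

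## 2. The drift

Set
$$a_k=\exp(10^k),\qquad \eta_k=a_k^{-2/3},\qquad t_k=a_k^{-9/10},\qquad M_k=(\log a_k)^2.$$
Thus $a_{k-1}=a_k^{1/10}$, and both $k$ and $M_k$ are $a_k^{o(1)}$.

Fix a smooth odd nondecreasing function $S$ with $S=1$ on $[1,\infty)$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $k\ge2$ put $\chi_k(u)=\zeta(ku-1)\zeta(k+1-u)$. This equals $1$ on $[2/k,k]$ and vanishes outside $(1/k,k+1)$. For $(p,q)\in\mathbb R^2$ define
$$\psi_k=p^2+(1+\tfrac1k)q^2+\tfrac2k|q|,\qquad \ell_k=(1+\tfrac1k)|q|+\tfrac1k,$$
$$\sigma_k=a_kM_k\,\zeta(|q|/\eta_k-5)\,\chi_k(\psi_k),$$
$$F_k=-\sigma_k\,p\,\ell_k,\qquad G_k=\sigma_k\,p^2\operatorname{sgn}q .$$
The smooth, compactly supported field $(F_k,G_k)$ is *pump $k$*. With $F_1=G_1=0$, the drift is
$$b_k(x)=-a_kS(x_k/\eta_k)+G_k(x_{k-1},x_k)+F_{k+1}(x_k,x_{k+1}).$$

For $q\ne0$ we have $\nabla\psi_k=(2p,2\ell_k\operatorname{sgn}q)$. The following properties are immediate.

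* **(P1)** $pF_k\le0$.
* **(P2)** $(F_k,G_k)\cdot\nabla\psi_k=0$.
* **(P3)** $pF_k+\theta qG_k\le0$ whenever $\theta\le1+1/k$.
* **(P4)** Pump $k$ vanishes if $|q|\le5\eta_k$ or $\psi_k\le1/k$.

Put $K_n=\sum_{k\le n}(a_k+\|F_k\|_\infty+\|G_k\|_\infty)$. Then $K_n\le a_n^{1+o(1)}$.

Let $X^{[n]}$ solve the *truncated system*, in which all pumps $k>n$ are deleted, with the same initial point and Brownian motions as (2). Its first $n$ coordinates solve an equation in $\mathbb R^n$ with Lipschitz drift bounded by $K_n$. Its other coordinates are independent scalar diffusions with Lipschitz drifts. Hence its integral equations have a unique solution for each continuous driving path.

We write $\psi_k(x)=\psi_k(x_{k-1},x_k)$, and define the *traps*
$$\mathcal T_n^j=\{x\in H:|x_k|\le j\eta_k\text{ for all }k>n\}.$$

## 3. Construction of the process

For now, a solution is only required to be adapted and continuous in each coordinate.

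**Lemma 1.** There is $k_0$ such that, for $k\ge k_0$ and any solution $X$ of (2) or of a truncated system, each of the following conclusions holds with probability at least $1-2^{-k}$.

* (a) If $|x_k|\le j\eta_k$ with $j\in\{1,2,3,4\}$, then $|X_k|<(j+1)\eta_k$ on $[0,k]$.
* (b) If $\psi_k(x)\le k$, then $|X_k|<2\eta_k$ on $[t_k,k]$.
* (c) If $\psi_k(x)\le1/(2k)$, then pump $k$ vanishes along $X$ on $[0,k]$.

*Proof.* Write $a=a_k$ and $\eta=\eta_k$. While $|X_k|\le5\eta$, properties (P1) and (P4) show that the drift of $\cosh(aX_k)$ is at most
$$a^2\left[\tfrac12\cosh(aX_k)-S(X_k/\eta)\sinh(aX_k)\right].$$
This is negative for $|X_k|\ge\eta$, because $a\eta\ge1$. Otherwise it is at most $\frac12a^2\cosh(a\eta)$. By optional stopping, (a) fails with probability at most
$$\frac{\cosh(ja\eta)+\frac12ka^2\cosh(a\eta)}{\cosh((j+1)a\eta)}\le2(1+ka^2)e^{-a^{1/3}}.\tag{4}$$
The same argument applies from a stopping time.

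For (b) and (c), let $\Psi(t)=\psi_k(X(t))$. Let $T$ be the first time that $|X_k|\le\eta$ or $\Psi\ge\Psi(0)+1/(2k)$. Before $T$ we have $\Psi\le k+1$. By Itô's formula, (P1) for pump $k+1$, (P2) and $\ell_k\ge1/k$, the drift of $\Psi$ before $T$ is at most
$$3+2\sqrt{k+1}\,K_{k-1}-2a/k\le-a/k$$
for large $k$. The martingale part $N$ satisfies $d\langle N\rangle\le Ck\,dt$. By Doob's inequality, outside an event of probability $Ck^3t_k$,
$$0\le\Psi(t\wedge T)<\Psi(0)+\frac1{2k}-\frac ak(t\wedge T)\qquad(t\le t_k).$$
Since $at_k/k>k+1$, this forces $T<t_k$ and $|X_k(T)|\le\eta$. Applying (4) from time $T$ with $j=1$ proves (b). In case (c), we have $\Psi<1/k$ on $[0,T]$ and $|X_k|<2\eta$ on $[T,k]$, so (P4) applies. ∎

**Lemma 2.** For $x\in H$, system (2) has a pathwise unique strong solution $X$, jointly measurable in $(x,W)$.

If $n\ge k_0$ and $x\in\mathcal T_n^j$ with $j\in\{1,2,3,4\}$, then the event
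$$\{X^{[n]}(s)\in\mathcal T_n^{j+1}\text{ for all }s\le1\}$$
has probability at least $1-2^{-n}$ and is independent of $\Pi_nX^{[n]}$. On this event, $X=X^{[n]}$ on $[0,1]$.

*Proof.* By Cauchy–Schwarz, $\sum_k\psi_k(x)<\infty$. Since $\sum1/(2k)=\infty$, there are infinitely many $k\ge k_0$ with $\psi_k(x)\le1/(2k)$. List them as $k(1)<k(2)<\cdots$.

Let $k=k(i)$. Let $Z$ solve (2), or a truncated system of order at least $k$. By Lemma 1(c), with probability at least $1-2^{-k}$ the first $k-1$ equations form a closed system on $[0,k]$. On that event,
$$\Pi_{k-1}Z=\Pi_{k-1}X^{[k-1]}\quad\text{on }[0,k].$$
Letting $i\to\infty$ proves pathwise uniqueness.

Now take $Z=X^{[k(i+1)-1]}$. By Borel–Cantelli, each coordinate of $X^{[k(i)-1]}$ is eventually independent of $i$ on each bounded time interval. The limit is adapted and jointly measurable. It solves (2), because each $b_k$ involves at most three coordinates.

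The probability bound in the last assertion follows from Lemma 1(a). The event depends only on $(W_k)_{k>n}$. On it, (P4) shows that $X^{[n]}$ solves every higher truncated system on $[0,1]$. Thus $X^{[N]}=X^{[n]}$ there for all $N\ge n$, and so $X=X^{[n]}$. ∎

Call a sequence $w$ *admissible* if
$$w_1=1,\qquad w_{k-1}\le w_k\le(1+1/k)w_{k-1},\qquad w_k\to\infty.$$
Then $w_k\le k$. Put $|x|_w^2=\sum w_kx_k^2$. Closed balls for $|\cdot|_w$ are compact in $H$.

For every $x\in H$ and $\varepsilon>0$,
$$\text{some admissible }w\text{ satisfies }|x|_w^2\le|x|^2+\varepsilon.\tag{5}$$
Indeed, choose a nondecreasing sequence $u_k\to\infty$ with $u_1=1$ and $\sum(u_k-1)x_k^2\le\varepsilon$. Then set $w_k=\min\{u_k,(1+1/k)w_{k-1}\}$.

**Lemma 3.** Let $n\ge k_0$, $z\in\mathbb R^n$ and $0<t\le n$. Let $w$ be admissible. Suppose that $|x-z|_w<\infty$ and $\psi_k(x)\le k$ for all $k>n$. Put
$$v=n^2t+\sum_{k>n}kt_k,\qquad c_z=2\sum_kk|z_k|\,\|b_k\|_\infty .$$
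If $\theta\ge2c_zt+4v$, then
$$\mathbb P^x\Big(\sup_{s\le t}|X(s)-z|_w^2>|x-z|_w^2+\theta\Big)\le2^{-n}+\frac{16(|x-z|_w^2+\theta)\,v}{\theta^2}.$$

*Proof.* Let $\Omega$ be the event that $|X_k|<2\eta_k$ on $[t_k,k]$ for all $k>n$. By Lemma 1(b), $\mathbb P(\Omega)\ge1-2^{-n}$. Put $s_k=\infty$ for $k\le n$ and $s_k=t_k$ for $k>n$. For $m>n$ let
$$\Phi_m(s)=\sum_{k\le m}w_k\big(X_k(s\wedge s_k)-z_k\big)^2.$$
Apply Itô's formula. On $\Omega$ and up to time $t$, its terms are bounded as follows.

* For $2\le k\le m$, pump $k$ acts only before $s_k\le s_{k-1}$. Its contribution $2(w_{k-1}X_{k-1}F_k+w_kX_kG_k)$ is nonpositive by (P3).
* The terms $2w_mX_mF_{m+1}$ and $-2w_ka_kX_kS(X_k/\eta_k)$ are nonpositive.
* The drift terms containing $z$ contribute at most $c_zt$.
* The Itô corrections contribute at most $v$.

Thus $\Phi_m(s)\le|x-z|_w^2+c_zt+v+N(s)$ on $\Omega$, where the local martingale $N$ satisfies
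$$d\langle N\rangle_s\le4\Phi_m(s)\Big(n+\sum_{k>n}k\mathbf 1_{\{s<t_k\}}\Big)ds.$$
Stop when $\Phi_m$ reaches $\Lambda=|x-z|_w^2+\theta-v$. Up to time $t$, the stopped quadratic variation is at most $4\Lambda v$. On $\Omega$, reaching $\Lambda$ by time $t$ requires $N\ge\theta/2$. By Doob's inequality this has probability at most $16\Lambda v/\theta^2$.

Finally, $\Phi_m$ increases with $m$. Since $4\eta_k^2\le t_k$, on $\Omega$ we have $|X(s)-z|_w^2\le\sup_m\Phi_m(s)+v$ for $s\le t$. The lemma follows. ∎

**Proof of Theorem A(1).** Choose $w$ with $|x|_w<\infty$. In Lemma 3 take $z=0$, let $\theta\to\infty$, and then let $n\to\infty$. Almost surely, $X[0,t]$ lies in a compact subset of $H$. Coordinatewise continuity therefore gives continuity in $H$.

After a finite stopping time $\tau$, the process solves (2) from $X(\tau)\in H$, driven by Brownian motions independent of the past. Uniqueness and measurability in Lemma 2 give the strong Markov property. ∎

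## 4. Proof of the Harnack inequality

We may assume that $z$ has finite support. Indeed, if $|z-z'|<\varepsilon<(R-r)/2$, then
$$B(z,r)\subset B(z',r+\varepsilon)\subset B(z',R-\varepsilon)\subset B(z,R).$$
Put $d=(R-r)/2$. Fix a nonnegative harmonic function $h$ on $D=B(z,R)$, and a point $y\in B(z,r)$.

For small $\delta>0$ define $n=n(\delta)$ by
$$a_{n+1}^{-2/5}\le\delta<a_n^{-2/5}.$$
As $\delta\to0$, we have $n\to\infty$ and $n=O(\log(1/\delta))$. Also,
$$a_n<\delta^{-5/2},\qquad t_{n+1}\le\delta^{9/4},\qquad\eta_{n+1}\le\delta^{5/3}.\tag{6}$$
**In this section, all asymptotic bounds and the meaning of "small $\delta$" depend only on $z,r,R$.** In particular, they do not depend on $h$, $y$ or an admissible weight. We take $\delta$ small enough that $z\in\mathbb R^{n-2}$.

### 4.1 Two tools

The first tool is the inequality
$$h(x)\ge\mathbb E^x\big[h(X(T));\,X[0,T]\subset D\big].$$
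By (1), it holds with $D$ replaced by any compact $K\subset D$ containing $x$. The law of the path is a Radon measure on $C([0,T];H)$, and a compact set of paths has compact total range. So the inequality follows by monotone convergence. We use it in the following form.

**(Sel)** If $\mathbb P^x(X[0,T]\subset D,\ X(T)\in A)\ge p>0$, then some $x'\in A\cap D$ satisfies $h(x')\le h(x)/p$.

The second tool is a standard tube estimate.

**Lemma 4.** Let $dZ=dW+\beta(Z)dt$ in $\mathbb R^m$, with $\beta$ bounded and Lipschitz. Let $\gamma:[0,T]\to\mathbb R^m$ be Lipschitz with $\gamma(0)=Z(0)$, and let $0<\varepsilon\le\alpha$. Suppose that $|\beta(x)-\gamma'(t)|\le u(t)$ whenever $|x-\gamma(t)|_\infty\le\alpha$. Then the event
$$E=\Big\{\sup_{t\le T}|Z(t)-\gamma(t)|_\infty<\alpha,\ |Z(T)-\gamma(T)|_\infty\le\varepsilon\Big\}$$
satisfies
$$\mathbb P(E)\ge(\varepsilon/\alpha)^{2m}\exp\Big(-3mT/\alpha^2-\int_0^Tu^2\,dt\Big).$$

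*Proof.* A scalar Brownian motion stays in $(-\alpha,\alpha)$ up to time $T$ with probability at least $e^{-\pi^2T/(8\alpha^2)}$. This follows from the martingale $e^{\pi^2t/(8\alpha^2)}\cos(\pi W(t)/(2\alpha))$. On that event, its endpoint has an even log-concave density, by Prékopa's theorem. So $[-\varepsilon,\varepsilon]$ carries at least a fraction $\varepsilon/\alpha$ of this probability.

Use Girsanov's theorem to remove the drift of $Z-\gamma$ until it leaves the cube $(-\alpha,\alpha)^m$. The new measure $\mathbb Q$ satisfies
$$\mathbb Q(E)\ge(\varepsilon/\alpha)^me^{-m\pi^2T/(8\alpha^2)},\qquad\mathbb E\big[(d\mathbb Q/d\mathbb P)^2\big]\le e^{\int_0^T u^2dt}.$$
Apply Cauchy–Schwarz. ∎

### 4.2 Steering

**Lemma 5.** Let $\delta$ be small, and let $\xi\in\mathbb R^n$ satisfy $|\xi-z|\le r+d$. Then there is $x'\in\mathcal T_n^4\cap D$ with
$$|\Pi_nx'-\xi|_\infty\le\delta^4,\qquad h(x')\le\exp(\delta^{-7/8})\,h(y).$$

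*Proof.* Write $a=a_n$, $\eta=\eta_n$, $M=M_n$ and $\xi=(\xi',p_*,q_*)$, with $\xi'\in\mathbb R^{n-2}$. The planar field
$$V=\big(F_n,\ G_n-aS(q/\eta)\big)$$
is equivariant under sign changes of $p$ and of $q$. We describe the case $p_*,q_*\ge0$. In the other cases, reflect the planar path constructed in Step 1.

*Step 1: a trajectory leading to the target.* If $q_*\le7\eta$, put $(p_0,q_0)=(p_*,q_*)$ and $p_1=p_*$, and use the trajectory of duration zero.

Otherwise put $p_1=\max(p_*,\eta)$. Follow $-V$ from $(p_1,q_*)$ until $q$ first equals $7\eta$. Along this trajectory,
$$\psi_n'=2a\ell_n\ge2a/n,\qquad(\log p)'=aM\chi_n(\psi_n)\ell_n.$$
Hence
$$\frac{d\log p}{d\psi_n}=\frac M2\chi_n(\psi_n).$$
The initial value of $\psi_n$ is $\psi_*=p_*^2+q_*^2+O(1/n)$. For large $n$, $\chi_n=1$ on $[\psi_*+2/n,\psi_*+3/n]$. If $\psi_n$ reached $\psi_*+3/n$, we would have $p\ge\eta e^{M/(2n)}>\sqrt n$, contradicting $p^2\le\psi_n\le n$.

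Since $\psi_n'\ge 2a/n$, the trajectory therefore stops within time $2/a$, at a point $(p_0,q_0)$ with $q_0=7\eta$.

In both cases we have a trajectory of $V$ from $(p_0,q_0)$ to $(p_1,q_*)$, of duration at most $2/a$, with $q_0\le7\eta$. Along it, $p^2+q^2\le p_*^2+q_*^2+O(1/n)$. Since $z\in\mathbb R^{n-2}$,
$$|(\xi',p,q)-z|\le r+d+o(1)\quad\text{along the trajectory}.\tag{7}$$

*Step 2: trap the coordinates $k\ge n$.* By (5), choose $w$ with $|y-z|_w<r$. Apply Lemma 3 with $t=t_n$ and $\theta=d^2$, and Lemma 1(b) for $k\ge n$. With probability $1-o(1)$, the process started at $y$ stays in $B(z,r+d)$ up to time $t_n$ and ends in $\mathcal T_{n-1}^2$. By (Sel), there is
$$y'\in\mathcal T_{n-1}^2\cap B(z,r+d)\quad\text{with}\quad h(y')\le2h(y).$$

*Step 3: move the first $n-1$ coordinates.* Apply Lemma 4 to $\Pi_{n-1}X^{[n-1]}$, started from $y'$, along the segment from $\Pi_{n-1}y'$ to $(\xi',p_0)$. Take
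$$T=1,\qquad\alpha=1/n,\qquad\varepsilon=\eta,\qquad u=K_{n-1}+2R.$$
Since $K_{n-1}^2\le a^{1/5+o(1)}$, the tube event and the independent event of Lemma 2 occur together with probability at least
$$\tfrac12\eta^{2n}\exp\big(-3n^3-(K_{n-1}+2R)^2\big)\ge\exp(-a^{1/3}).$$
On this event, $X$ stays within distance $o(1)$ of the segment. By (7) and convexity, it stays in $D$. By (Sel), there is $y''\in\mathcal T_{n-1}^3\cap D$ with
$$|\Pi_{n-1}y''-(\xi',p_0)|_\infty\le\eta,\qquad h(y'')\le\exp(a^{1/3})\,h(y').$$

*Step 4: follow the pump.* Let $\gamma$ be the path in $\mathbb R^n$ made of three pieces:

* the segment from $\Pi_ny''$ to $(\xi',p_0,q_0)$, traversed in time $\eta/a$;
* the trajectory of Step 1, with $\xi'$ held fixed;
* the segment from $(\xi',p_1,q_*)$ to $\xi$, traversed in time $\eta/a$.

Its duration is $T\le3/a$. Apply Lemma 4 to $\Pi_nX^{[n]}$, with $\alpha=\eta$ and $\varepsilon=\delta^4\le\eta$.

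Both segments have $|\cdot|_\infty$-length at most $10\eta$. On them we can take $u=K_n+10\sqrt n\,a\le a^{1+o(1)}$. Their contribution to $\int u^2dt$ is at most $a^{2+o(1)}\eta/a=a^{1/3+o(1)}$.

In the tube around the middle piece we have $q\ge6\eta$, and so
$$V=a\big(-M\chi_n(\psi_n)\,p\,\ell_n,\ M\chi_n(\psi_n)\,p^2-1\big).$$
On the half-plane $q\ge6\eta$, this field has Lipschitz constant at most $a^{1+o(1)}$. The rest of the drift is bounded by $K_{n-1}$. So we can take
$$u=K_{n-1}+a^{1+o(1)}\eta\le a^{1/3+o(1)},$$
which contributes $o(1)$ to $\int u^2dt$.

Finally, $3nT/\eta^2\le9na^{1/3}$. The tube event and the event of Lemma 2 thus occur together with probability at least $\delta^{8n}\exp(-a^{1/3+o(1)})$. On this event, $X$ stays in $D$ by (7), and ends in $\mathcal T_n^4$. By (Sel) and Steps 2 and 3, there is a point $x'$ in the required position with
$$h(x')\le\delta^{-8n}\exp(a^{1/3+o(1)})\,h(y).$$
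By (6), $a^{1/3}<\delta^{-5/6}$. Since $5/6<7/8$ and $n=O(\log(1/\delta))$, the lemma follows. ∎

### 4.3 Coupling

**Lemma 6.** Let $x,x'\in\mathcal T_n^4$ satisfy $|\Pi_n(x-x')|_\infty\le\delta^4$. Put $t=\min(\delta^{9/4},a_n^{-3})$. The laws of $X(t)$ under $\mathbb P^x$ and $\mathbb P^{x'}$ have total variation distance $o(1)$.

*Proof.* By Lemma 2, we may replace $X$ by $X^{[n]}$ at a total cost of $2^{1-n}$. The law of $X^{[n]}(t)$ is a product measure, so it suffices to add the distances between the factors.

Consider the first $n$ coordinates. By Girsanov's theorem and Pinsker's inequality, deleting the drift changes their law by at most $K_n\sqrt t\le a_n^{-1/2+o(1)}$. The two resulting Gaussian laws are at distance at most
$$\sqrt n\,\delta^4t^{-1/2}\le\sqrt n\,\delta^4\big(\delta^{-9/8}+\delta^{-15/4}\big)=o(1),$$
by (6).

For $k>n$, run independent copies from $x_k$ and $x_k'$ until they meet. The drift is nonincreasing, so until they meet their distance is at most $|x_k-x_k'|+\sqrt2B(s)$ for a Brownian motion $B$. By the reflection principle, they fail to meet by time $t$ with probability at most $8\eta_k/\sqrt t$. By (6), the sum over $k>n$ is at most
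$$16\eta_{n+1}\big(\delta^{-9/8}+a_n^{3/2}\big)\le16\big(\delta^{5/3-9/8}+a_n^{3/2-20/3}\big)=o(1).\qquad∎$$

### 4.4 Iteration

Fix an admissible $w$. For $\rho<R$ put
$$E_\rho=\{x:|x-z|_w\le\rho\},\qquad m(\rho)=\sup_{E_\rho}h.$$
The set $E_\rho$ is a compact subset of $D$, so $m(\rho)<\infty$.

**Lemma 7.** If $\delta$ is small, $r\le\rho$ and $\rho+3\delta\le r+d$, then
$$m(\rho)\le\exp(\delta^{-7/8})\,h(y)+\tfrac12m(\rho+3\delta).$$

*Proof.* Let $t\le\delta^{9/4}$. By (6), the quantity $v$ in Lemma 3 is $o(\delta^2)$. Taking $\theta=2r\delta$ there gives
$$\mathbb P^x\big(X[0,t]\not\subset E_{\rho'+\delta}\big)=o(1)\qquad(x\in E_{\rho'},\ r\le\rho'\le r+d).\tag{8}$$
Put $m_*=m(\rho+3\delta)$. Let $g$ equal $h$ on $E_{\rho+3\delta}$ and $0$ elsewhere. By (8), and (1) with $K=E_{\rho+3\delta}$,
$$|h(x)-\mathbb E^xg(X(t))|\le o(1)\,m_*\qquad(x\in E_{\rho+2\delta},\ t\le\delta^{9/4}).\tag{9}$$

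First let $x\in E_\rho$ and $t=t_{n+1}$. By (8) and Lemma 1(b), $X(t)\in E_{\rho+\delta}\cap\mathcal T_n^2$ with probability $1-o(1)$. Hence (9) gives
$$m(\rho)\le\sup_{E_{\rho+\delta}\cap\mathcal T_n^2}h+o(1)\,m_*.\tag{10}$$

Now let $x\in E_{\rho+\delta}\cap\mathcal T_n^2$. Take $x'$ from Lemma 5 with $\xi=\Pi_nx$. By (6) and $w_k\le k$,
$$|x-x'|_w\le n\delta^4+8\Big(\sum_{k>n}k\eta_k^2\Big)^{1/2}\le\delta.$$
Thus (9) applies at both $x$ and $x'$. Together with Lemma 6, it gives
$$h(x)\le h(x')+o(1)\,m_*\le\exp(\delta^{-7/8})\,h(y)+o(1)\,m_*.$$
Insert this in (10). ∎

**Proof of Theorem A(2).** Put $\delta_j=(j+J)^{-9/8}$ for $j\ge0$. Choose $J=J(z,r,R)$ so large that Lemma 7 applies to every $\delta_j$, and $3\sum_j\delta_j\le d$. Iterate Lemma 7 along $\rho_0=r$, $\rho_{j+1}=\rho_j+3\delta_j$. Since $2^{-j}m(r+d)\to0$, we obtain
$$m(r)\le C\,h(y),\qquad C=\sum_{j\ge0}2^{-j}\exp\big((j+J)^{63/64}\big)<\infty.$$
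The constant $C$ is independent of $w$, $h$ and $y$. By (5), every $x\in B(z,r)$ lies in $E_r$ for some admissible $w$. Therefore $h(x)\le Ch(y)$ for all $x,y\in B(z,r)$. ∎

## 5. Proofs of Corollary B and Theorem C

**Proof of Corollary B.** For each $n$, let $c=8\|b_n\|_\infty$ and $\varphi_\pm=\big(\frac18\mp\frac{b_n}{2c}\big)^{1/2}$. Define
$$U_\pm=\cos(cx_{n+1})\partial_n\pm\sin(cx_{n+1})\partial_{n+1},$$
$$U'_\pm=\mp\sin(cx_{n+1})\partial_n+\cos(cx_{n+1})\partial_{n+1}.$$
Direct differentiation gives $U_\pm^2+(U'_\pm)^2=\partial_n^2+\partial_{n+1}^2\mp c\,\partial_n$. Since $\varphi_+^2+\varphi_-^2$ is constant, the terms containing derivatives of $\varphi_\pm$ cancel in the sum
$$\sum_\pm\big[(\varphi_\pm U_\pm)^2+(\varphi_\pm U'_\pm)^2\big]=\tfrac14(\partial_n^2+\partial_{n+1}^2)+b_n\partial_n.$$
Summing over $n$ and adding $(\frac12\partial_1)^2$ gives $L$.

These fields satisfy $\Gamma(f):=\sum_j(V_jf)^2=\frac12|\nabla f|^2$. So the intrinsic distance $\sup\{f(x)-f(y):\Gamma(f)\le1\}$ equals $\sqrt2|x-y|$. ∎

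**Proof of Theorem C.** The argument is in the spirit of the doubling theorem in [BM], with compactness of paths replacing local compactness of the space. After translating and scaling, we may assume $z_0=0$ and $R=1$. Suppose that $C(z,r,1)\le C$ whenever $|z|\le5$.

For $n\ge2$, split the sphere $|x-4e_n|=2$ into the closed halves $x_1\ge0$ and $x_1\le0$. Started at $4e_n$, the process exits $B(4e_n,2)$ through one of these halves, say $A_n$, with probability at least $1/2$. Let
$$u_n(x)=\mathbb P^x\big(X\text{ hits }A_n\text{ before leaving }B(0,7)\big).$$
By the strong Markov property, $u_n$ is harmonic on $B(0,7)\setminus A_n$. Also $u_n(4e_n)\ge1/2$.

The sets $A_n$ are at mutual distance greater than $1$. The path stopped on leaving $B(0,7)$ is compact, so it meets only finitely many of them. Hence $u_n(0)\to0$.

Suppose that $A_n$ is the half $x_1\ge0$; the other case is symmetric. The polygonal path
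$$4e_n\ \to\ 4e_n-e_1\ \to\ -e_1\ \to\ 0$$
has length $6$, lies in $B(0,5)$, and stays at distance at least $1$ from $A_n$. Chaining (3) along it gives $\frac12\le C^{\lceil6/r\rceil+1}u_n(0)$ for all $n$. This is a contradiction. ∎

## 6. Proof of Theorem D

By Mehler's formula, the transition density of $Y_k$ with respect to its invariant measure is
$$\kappa_k(t,s,\xi)=(1-e^{-2\lambda t})^{-1/2}\exp\Big(\lambda\,\frac{2s\xi e^{-\lambda t}-(s^2+\xi^2)e^{-2\lambda t}}{1-e^{-2\lambda t}}\Big),\qquad\lambda=\lambda_k.$$

### Part 1

Suppose that $B_1\subset B(0,R)$. Choose $m\ge2$ with $\Pi_mx\ne\Pi_my$. Let $Q_t$ be the semigroup of $\Pi_mY$ killed on leaving the ball $U\subset\mathbb R^m$ of radius $2R$ about $0$. Put $\mathcal G=\int_0^\infty Q_t\,dt$.

The kernel of $\mathcal G$ is positive and continuous off the diagonal, and tends to infinity at the diagonal. Given $N$, we can therefore choose $0\le f\in C_c^\infty(U)$, supported near $\Pi_mx$, with
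$$\mathcal Gf(\Pi_mx)>N\,\mathcal Gf(\Pi_my)>0.$$
For $k>m$, choose $\xi_k=\pm2R$ with $\xi_ky_k\le0$. Define
$$h_k(v)=\int_0^\infty Q_tf(\Pi_mv)\,\kappa_k(t,v_k,\xi_k)\,dt,\qquad v\in B(0,2R).$$
The generator applied to the integrand equals its time derivative. The integrand and its derivatives decay rapidly as $t\to0$, because $v_k\ne\xi_k$. They decay exponentially as $t\to\infty$, because of the killing. Both statements hold locally uniformly in $v$. Hence $h_k$ is smooth, positive and harmonic.

For each $t>0$, $\kappa_k(t,x_k,\xi_k)\to1$ as $k\to\infty$. Fatou's lemma gives $\liminf_kh_k(x)\ge\mathcal Gf(\Pi_mx)$. On the other hand, with $\omega=(e^{2\lambda_kt}-1)^{-1}$,
$$\kappa_k(t,y_k,\xi_k)\le(1+\omega)^{1/2}e^{-4R^2\lambda_k\omega}\le1$$
once $8R^2\lambda_k\ge1$. Then $h_k(y)\le\mathcal Gf(\Pi_my)$. So $h_k(x)>Nh_k(y)$ for large $k$. ∎

### Part 2

*The mean exit time is finite.* Let $P_t$ be the semigroup of $Y$, and put $\beta=e^{-2\min_k\lambda_k}<1$. For $f\in L^2(\mu)$ vanishing outside $B_1$, the spectral gap and Cauchy–Schwarz give
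$$\|P_1f\|_2^2\le\big(\beta+(1-\beta)\mu(B_1)\big)\|f\|_2^2.$$
The factor on the right is less than $1$. By Mehler's formula, the law of $Y(1)$ from any $v\in H$ has a density in $L^2(\mu)$. So $\mathbb P^v(Y(1),\dots,Y(j)\in B_1)$ decays geometrically in $j$. Thus $u(v)=\mathbb E^v\tau_{B_1}<\infty$.

*The harmonic functions.* Define
$$g(s)=2\int_0^se^{p^2}\int_0^pe^{-q^2}\,dq\,dp,\qquad g_k(s)=\lambda_k^{-1}g(\sqrt{\lambda_k}\,s).$$
Then $g_k\ge0$ and $\frac12g_k''-\lambda_ksg_k'=1$, so $g_k(Y_k(t))-t$ is a local martingale. It is a martingale, by Gaussian concentration for the supremum of $Y_k$. Indeed, $g(s)\le Ce^{s^2}$, and on a bounded time interval the maximal variance of $Y_k$ is less than $1/(2\lambda_k)$.

The process $u(Y(t\wedge\tau_{B_1}))+t\wedge\tau_{B_1}$ is also a martingale. Therefore
$$h_k(v)=u(v)+g_k(v_k)$$
is nonnegative, and $h_k(Y(t\wedge\tau_{B_1}))$ is a martingale.

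*The infimum stays bounded.* Choose $\varepsilon>0$ with $\mathbb P^x(Y[0,\varepsilon]\subset B_2)>0$. The law of $Y(\varepsilon)$ is absolutely continuous with respect to $\mu$, so $\mu(B_2)>0$. Under $\mu$, $g_k(v_k)\to0$ in probability, and hence almost surely along a subsequence. Along that subsequence, $h_k(y)\to u(y)<\infty$ for some $y\in B_2$.

*The supremum does not.* Fix $N>0$, and let $T_k$ be the first time that $g_k(Y_k)\ge N$. If $g_k(x_k)\ge N$, then $T_k=0$. Otherwise optional stopping gives
$$\varepsilon\,\mathbb P^x(T_k>\varepsilon)\le\mathbb E^xg_k(Y_k(\varepsilon\wedge T_k))\le N\,\mathbb P^x(T_k\le\varepsilon)+\mathbb E^x\big[N\wedge g_k(Y_k(\varepsilon))\big].$$
The last term tends to $0$, because the variables $\sqrt{\lambda_k}\,Y_k(\varepsilon)$ are tight. Hence
$$\liminf_k\mathbb P^x(T_k\le\varepsilon)\ge\frac{\varepsilon}{N+\varepsilon}.$$
The events $\{T_k\le\varepsilon\}$ are independent. So almost surely infinitely many of them occur along our subsequence. Choose such a path that also stays in $B_2$ up to time $\varepsilon$. Then $\sup_{B_2}h_k\ge N$ for infinitely many $k$ in the subsequence. Since $N$ is arbitrary, no Harnack constant exists. ∎
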